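# A short proof of the Choi–LeBlanc realization theorem, with explicit delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a scalar delay equation at a non-resonant multiple Hopf point, possibly with an additional zero eigenvalue. Choi and LeBlanc proved that every finite jet of the $d$ radial normal form equations, with any unfolding, is realized by a nonlinearity with $d$ generic delays. We give a short proof. By Taylor's formula, the radial coefficients are obtained by applying products of first-order differential operators to the nonlinearity. A brief induction shows that these products are linearly independent. The proof also gives a stronger theorem: the delays need only make certain explicit $d\times d$ determinants nonzero, and the same delays then work at every order.

## 1. The theorem

### Setting

Let $L_0:C([-r,0],\mathbb R)\to\mathbb R$ be bounded and linear, with characteristic function $\Delta(\lambda)=\lambda-L_0(e^{\lambda\,\cdot})$. We make the following assumption.

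> The roots of $\Delta$ on the imaginary axis are simple. They are $\pm i\omega_1,\dots,\pm i\omega_p$, and possibly $0$. The numbers $\omega_1,\dots,\omega_p>0$ are linearly independent over $\mathbb Q$.

Put $J=\{0,1,\dots,p\}$ and $\omega_0=0$ if $0$ is a root. Otherwise put $J=\{1,\dots,p\}$, and omit the coordinates and factors with index $0$ in the formulas below. Set
$$d=|J|,\qquad u_j=1/\Delta'(i\omega_j)\quad(j\in J).$$
Each $u_j$ is nonzero, and $u_0$ is real.

We study the equation
$$\dot z(t)=L_0z_t+F\big(z(t+\tau_1),\dots,z(t+\tau_d),\mu\big),\qquad \tau\in[-r,0]^d,\quad \mu\in\mathbb R^s. \tag{1}$$
Here $z_t=z(t+\cdot)$, and $F(v,\mu)=\sum_{n\ge2}F_n(v,\mu)$ is a real polynomial, with $F_n$ homogeneous of degree $n$ in $(v,\mu)$.

The equation on the centre manifold has a $\mathbb T^p$-equivariant normal form, recalled in Section 2. In polar coordinates, its *radial part* is a closed system for the amplitudes $\rho=(\rho_j)_{j\in J}$. This system is equivariant under sign changes of $\rho_1,\dots,\rho_p$.

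Call $\alpha\in\mathbb N_0^J$ *admissible* in either of two cases:

- Exactly one of $\alpha_1,\dots,\alpha_p$ is odd. Let $j(\alpha)$ be its index.
- None of $\alpha_1,\dots,\alpha_p$ is odd, and $0\in J$. Let $j(\alpha)=0$.

Write $\mathcal A$ for the set of admissible $\alpha$, and $\mathcal A_m$ for those with $|\alpha|=m$. The equivariant polynomial vector fields are the real linear combinations of the fields $\mu^\gamma\rho^\alpha\mathbf e_{j(\alpha)}$, $\alpha\in\mathcal A$, where the $\mathbf e_j$ are the unit vectors. A *radial $\ell$-jet* is such a combination with $2\le|\alpha|+|\gamma|\le\ell$. We say that $F$ *realizes* this jet if the radial part of (1) agrees with it through degree $\ell$.

Choi and LeBlanc also place $F$ in a particular subspace. Let $K$ be the $d\times d$ matrix whose entry in position $(k,k')$ is $-1$ if $k+k'>d+1$, and $1$ otherwise. Subtracting consecutive rows shows that $K$ is invertible. Label its columns by $J$, in increasing order, and define coordinates $w=(w_j)_{j\in J}$ by $v=Kw$. Their subspace is
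$$\widehat{\mathcal V}_\ell=\operatorname{span}_{\mathbb R}\{\mu^\gamma w^\alpha:\ \alpha\in\mathcal A,\ 2\le|\alpha|+|\gamma|\le\ell\}.$$

**Theorem.** *Let $\mathcal U$ be the set of $\tau\in[-r,0]^d$ satisfying*
$$\det\big(\operatorname{Re}(u_je^{i\omega_j\tau_k})\big)_{j\in J,\ 1\le k\le d}\ne0, \tag{2}$$
$$\det\big(e^{i\varepsilon_j\omega_j\tau_k}\big)_{j\in J,\ 1\le k\le d}\ne0\quad\text{for all }\varepsilon\in\{\pm1\}^J. \tag{3}$$

**(a)** *The set $\mathcal U$ is open and dense in $[-r,0]^d$, and each of its points has distinct coordinates. For every $\tau\in\mathcal U$, every $\ell\ge2$ and every $s\ge0$, each radial $\ell$-jet is realized by a polynomial $F$ of degree at most $\ell$.*

**(b)** *For every $\ell\ge 2$ there is an open dense set $\mathcal U_\ell\subseteq\mathcal U$ such that, for $\tau\in\mathcal U_\ell$, each radial $\ell$-jet is realized by some $F\in\widehat{\mathcal V}_\ell$.*

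Part (b) is the main theorem of Choi and LeBlanc [CL1, Theorem 5.2]. In their notation the jet is $h(\rho)+q(\rho,\mu)$ with $q(\rho,0)=0$, and the nonlinearity is $\eta+\xi$ with $\eta=F(\cdot,0)$ and $\xi=F-\eta$.

### Previous work

Hale [H] and Faria and Magalhães [FM3] realized arbitrary finite jets of the whole centre manifold equation. They used as many delayed values as the dimension of that manifold, here $2p$ or $2p+1$.

For the radial part, fewer delays suffice. Faria and Magalhães [FM4] treated the Hopf singularity to cubic order with one delay, and the singularity $(0,\pm i\omega)$ to quadratic order with two. Buono and Bélair [BB] treated the double Hopf singularity to cubic order with two delays. Choi and LeBlanc [CL1] proved the general case, and showed that $d-1$ delays do not suffice for large $\ell$.

Theirs is the only proof of the general theorem that I know. The sequel [CL2] builds on it to treat the saddle-node case, and [BL] reuses its density argument for a linear realization problem.

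### What is new

The proof in [CL1] describes the normal form by a Haar projection, whose kernel is identified through a theorem on time averages. It then proves surjectivity in five lemmas. These choose auxiliary phases, evaluate trigonometric integrals at a special matrix, perturb that matrix, and approximate it by actual delays using Kronecker's theorem. Parameters are handled by further direct sum decompositions.

Here Taylor's formula replaces the projection and the integrals, and parameters are simply coefficients. Surjectivity comes from a different argument, the elementary Lemma 2, which applies directly to the given delays. The only result imported from the theory of delay equations is the standard normal form algorithm, which defines the objects in the theorem and is also the starting point of [CL1].

The explicit conditions in (a) are new as well. In [CL1], the set of good delays depends on $\ell$ and is defined by determinants whose size grows with $\ell$ when $d\ge2$. The set $\mathcal U$ is defined by $d\times d$ determinants and serves all orders at once.

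The matrix $K$ plays no role in (a). It is needed only for the extra requirement $F\in\widehat{\mathcal V}_\ell$, which is phrased in terms of $K$. For that short last step I borrow from [CL1] the idea of testing a determinant at $K$. An exact substitution replaces their approximation argument.

## 2. The radial coefficients are derivatives of $F$

Put
$$x=(x_0,x_1,\bar x_1,\dots,x_p,\bar x_p)^T,\qquad u=(u_0,u_1,\bar u_1,\dots,u_p,\bar u_p)^T,$$
$$B=\operatorname{diag}(0,i\omega_1,-i\omega_1,\dots,i\omega_p,-i\omega_p),\qquad \Phi(t)x=x_0+\sum_{j=1}^p\big(x_je^{i\omega_jt}+\bar x_je^{-i\omega_jt}\big).$$

**The normal form algorithm** (Faria and Magalhães [FM1, FM2]). Write $z_t=\Phi x+y$, with $y$ in the complementary spectral subspace. Successive near-identity substitutions of degrees $n=2,3,\dots$ bring the centre manifold equation of (1) to the formal form $\dot x=Bx+\sum_{n\ge2}g_n(x,\mu)$, where
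$$g_n=u\,F_n\big(\Phi(\tau_1)x,\dots,\Phi(\tau_d)x,\mu\big)+Y_n-\big((D_xU_n)Bx-BU_n\big). \tag{4}$$
The homogeneous polynomial $U_n(x,\mu)$ of degree $n$ is the $x$-component of the $n$th substitution, and may be chosen freely. The term $Y_n$ is determined by $F_2,\dots,F_{n-1}$ and the earlier substitutions, with $Y_2=0$. The non-resonance hypothesis of the algorithm holds because $B$ contains all the roots on the imaginary axis.

Consider a monomial $\mu^\gamma x_0^{\kappa_0}\prod_{\nu=1}^p x_\nu^{\kappa_\nu}\bar x_\nu^{\kappa'_\nu}$ in the equation for $x_j$. The operator $U\mapsto (D_xU)Bx-BU$ multiplies it by
$$i\Big(\sum_{\nu=1}^p(\kappa_\nu-\kappa'_\nu)\omega_\nu-\omega_j\Big).$$
By rational independence, this factor vanishes exactly for the monomials $\mu^\gamma x^{[\alpha]}$ with $\alpha\in\mathcal A$ and $j(\alpha)=j$. Here, for any $\alpha\in\mathbb N_0^J$, we write
$$x^{[\alpha]}=x_0^{\alpha_0}\prod_{\nu=1}^p x_\nu^{\lceil\alpha_\nu/2\rceil}\,\bar x_\nu^{\lfloor\alpha_\nu/2\rfloor}.$$
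These *resonant* monomials are precisely the $\mathbb T^p$-equivariant ones. Their coefficients in (4) do not depend on $U_n$, and the normal form is obtained by choosing $U_n$ to remove all the others. Fix any rule for this choice, for example that $U_n$ has no resonant terms.

Put $x_0=\rho_0$ and $x_j=\rho_je^{i\theta_j}$ for $j\ge1$. Since $\dot\rho_j=\operatorname{Re}(e^{-i\theta_j}\dot x_j)$, a term $c\,x^{[\alpha]}$ in the equation for $x_{j(\alpha)}$ contributes $\operatorname{Re}(c)\,\rho^\alpha\mathbf e_{j(\alpha)}$ to the radial part.

Now write $\partial_k=\partial/\partial v_k$, and introduce the commuting operators
$$a_j=\sum_{k=1}^d e^{i\omega_j\tau_k}\,\partial_k\qquad(j\in J).$$
Conjugates and real parts of operators are taken coefficientwise. Taylor's formula for the polynomial $F_n$ reads
$$F_n\big(\Phi(\tau_1)x,\dots,\Phi(\tau_d)x,\mu\big)=\Big[\exp\Big(x_0a_0+\sum_{j=1}^p(x_ja_j+\bar x_j\bar a_j)\Big)F_n\Big](0,\mu).$$
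Define $a^{[\alpha]}$ by the same formula as $x^{[\alpha]}$. The coefficient of $x^{[\alpha]}$ on the right is then $c_\alpha\,(a^{[\alpha]}F_n)(0,\mu)$, where $c_\alpha>0$ is the reciprocal of a product of factorials. Set
$$D_\alpha=\operatorname{Re}\big(u_{j(\alpha)}\,a^{[\alpha]}\big)\qquad(\alpha\in\mathcal A).$$
Since $F_n$ is real, the terms of degree $n$ in the radial part are
$$\sum_{\alpha\in\mathcal A}c_\alpha\,(D_\alpha F_n)(0,\mu)\,\rho^\alpha\mathbf e_{j(\alpha)}\;+\;Z_n(\rho,\mu), \tag{5}$$
where $Z_n$ is an equivariant field determined by $F_2,\dots,F_{n-1}$, and $Z_2=0$.

Let $H_m$ be the space of real homogeneous polynomials of degree $m$ in $v$. Define
$$T_m:H_m\to\mathbb R^{\mathcal A_m},\qquad T_mf=(D_\alpha f)_{\alpha\in\mathcal A_m}.$$
The next lemma is the usual degree-by-degree step in realization proofs.

**Lemma 1.** *Suppose that, for $0\le m\le\ell$, the map $T_m$ sends a subspace $W_m\subseteq H_m$ onto $\mathbb R^{\mathcal A_m}$. Then every radial $\ell$-jet is realized by a sum of terms $\mu^\gamma f(v)$ with $f\in W_m$ and $2\le m+|\gamma|\le\ell$.*

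*Proof.* Let $2\le n\le\ell$, and suppose $F_2,\dots,F_{n-1}$ have been chosen. Write $F_n=\sum_\gamma\mu^\gamma f_\gamma$, with unknowns $f_\gamma\in W_{n-|\gamma|}$. In (5), the coefficient of $\mu^\gamma\rho^\alpha\mathbf e_{j(\alpha)}$ is $c_\alpha D_\alpha f_\gamma$ plus a known number. By hypothesis, the $f_\gamma$ can be chosen to give all these coefficients their prescribed values. This choice does not affect lower degrees. ∎

## 3. Proof of (a)

We regard constant-coefficient operators as polynomials in $\mathbb C[\partial_1,\dots,\partial_d]$. Condition (3) says that choosing either $a_j$ or $\bar a_j$ for each $j\in J$ always gives a basis of the linear forms. Condition (2) says that the forms $\hat a_j=\operatorname{Re}(u_ja_j)$, $j\in J$, are also a basis.

**Lemma 2.** *If (3) holds, the products $a^{[\alpha]}$ with $\alpha\in\mathbb N_0^J$ and $|\alpha|=m$ are a basis of the forms of degree $m$.*

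*Proof.* Fix $\alpha$. Then $a^{[\alpha+\mathbf e_j]}=b_j\,a^{[\alpha]}$, where $b_j=a_j$ if $\alpha_j$ is even and $b_j=\bar a_j$ if $\alpha_j$ is odd. (Note that $\bar a_0=a_0$.) By (3), the $b_j$ span the linear forms. So any linear form times $a^{[\alpha]}$ is a linear combination of the $a^{[\alpha+\mathbf e_j]}$. By induction from $a^{[0]}=1$, the products of degree $m$ span the forms of degree $m$. There are as many of them as there are monomials of degree $m$, so they are a basis. ∎

Let $\tau\in\mathcal U$. We claim that
$$\operatorname{span}_{\mathbb C}\{D_\alpha:\alpha\in\mathcal A_m\}=\operatorname{span}_{\mathbb C}\{a^{[\alpha]}:\alpha\in\mathcal A_m\}. \tag{6}$$
To see this, let $S=\mathbb C[a_0,a_1\bar a_1,\dots,a_p\bar a_p]$. The listed generators have real coefficients, so the definitions give
$$\operatorname{span}_{\mathbb C}\{a^{[\alpha]}:\alpha\in\mathcal A\}=S+\sum_{j=1}^pSa_j,\qquad \operatorname{span}_{\mathbb C}\{D_\alpha:\alpha\in\mathcal A\}=S+\sum_{j=1}^pS\hat a_j,$$
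with the first summand $S$ omitted in both if $0\notin J$. The first $S$-module contains the basis $(a_j)_{j\in J}$ of the linear forms, and the second contains the basis $(\hat a_j)_{j\in J}$. Each module therefore contains the generators of the other, and they are equal. Taking the parts of degree $m$ gives (6).

By Lemma 2, the space in (6) has dimension $|\mathcal A_m|$. Thus the real operators $D_\alpha$, $\alpha\in\mathcal A_m$, are linearly independent. They are also independent as functionals on $H_m$, since applying a homogeneous operator of degree $m$ to $v^\beta$, $|\beta|=m$, gives $\beta!$ times its coefficient of $\partial^\beta$. Hence $T_m$ is onto for every $m$. Lemma 1, with $W_m=H_m$, now realizes every radial jet.

It remains to check that $\mathcal U$ is open and dense. Each determinant in (2) and (3) has the form $\det(\varphi_j(\tau_k))$. The analytic functions $\varphi_j$ are linearly independent, because they are nonzero and have different frequencies. The vectors $(\varphi_j(t))_{j\in J}$, $t\in[-r,0]$, therefore span $\mathbb C^d$, so some $d$ of them form a basis. Each determinant is thus a nonzero analytic function of $\tau$, and its zero set is closed and nowhere dense. Finally, the determinants vanish whenever two delays coincide. This proves (a). ∎

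## 4. Proof of (b)

Take $W_m=\operatorname{span}_{\mathbb R}\{w^\beta:\beta\in\mathcal A_m\}$. For $\tau\in\mathcal U$, the two families in (6) are bases of the same space. Hence $T_m$ maps $W_m$ onto $\mathbb R^{\mathcal A_m}$ whenever
$$P_m=\det\big(a^{[\alpha]}w^\beta\big)_{\alpha,\beta\in\mathcal A_m}\ne0.$$
An empty determinant is taken to be $1$.

For $1\le j\le p$, put $\zeta_{kj}=e^{i\omega_j\tau_k}$. Writing $a_j=\sum_k\zeta_{kj}\partial_k$ and $\bar a_j=\sum_k\zeta_{kj}^{-1}\partial_k$ expresses $P_m$ as a Laurent polynomial in the $\zeta_{kj}$.

In this Laurent polynomial, substitute $\zeta_{kj}=K_{kj}=\pm1$. Both $a_j$ and $\bar a_j$ become $\sum_kK_{kj}\partial_k=\partial/\partial w_j$. Also $a_0=\partial/\partial w_0$, because the first column of $K$ consists of ones. So $a^{[\alpha]}$ becomes $\partial_w^\alpha$, and the matrix becomes diagonal with entries $\alpha!$. The Laurent polynomial is therefore nonzero.

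By rational independence, distinct Laurent monomials
$$\prod_{k,j}\zeta_{kj}^{\,n_{kj}}=\exp\Big(i\sum_k\tau_k\sum_jn_{kj}\omega_j\Big)$$
are distinct exponential functions of $\tau$, and so are linearly independent. Hence $P_m$ is a nonzero analytic function of $\tau$. The set
$$\mathcal U_\ell=\{\tau\in\mathcal U:\ P_0P_1\cdots P_\ell\ne0\}$$
is therefore open and dense. For $\tau\in\mathcal U_\ell$, Lemma 1 realizes every radial $\ell$-jet by an element of $\widehat{\mathcal V}_\ell$. ∎

## 5. Remarks

**The conditions on the delays.** For a double Hopf point, (3) reads
$$(\omega_1\pm\omega_2)(\tau_1-\tau_2)\notin2\pi\mathbb Z.$$
For any $d$, condition (3) holds for equally spaced delays with step $0<\delta<\pi/\max_j\omega_j$. Indeed, each determinant is then a nonzero multiple of a Vandermonde determinant with the distinct nodes $e^{i\varepsilon_j\omega_j\delta}$.

Condition (2) is necessary for realizing all radial jets when $s\ge1$. By (5) with $n=2$, the coefficient of $\mu_1\rho_j\mathbf e_j$ is $\hat a_jf$, where $f(v)$ is the linear form multiplying $\mu_1$ in $F_2$. These $d$ numbers can be prescribed arbitrarily only if (2) holds. Thus, for equally spaced delays as above and $s\ge1$, all radial jets of all orders are realizable if and only if the single determinant (2) is nonzero.

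**The companion results of [CL1].** Choose each $U_n$ without resonant terms. Then the map from $(F_2,\dots,F_\ell)$ to the radial $\ell$-jet is polynomial. By (5), its derivative is block triangular, with surjective diagonal blocks when $\tau\in\mathcal U$. So the map is a submersion, as in [CL1, Theorem 5.3].

One may also add to (1) a fixed smooth term $N(z_t)$ with $N(0)=0$ and $DN(0)=0$. This only changes the known terms $Z_n$ in (5). If the target jet agrees at $\mu=0$ with the jet produced by $N$, then the $\mu$-independent part of each $F_n$ in Lemma 1 can be taken to be zero. This gives the realization of unfoldings in [CL1, Theorem 5.6].

**Algebraic background.** The pairing between operators and polynomials is classical apolarity. Lemma 2 is an elementary instance of the classical fact that a polynomial ring is free over the subring generated by a homogeneous system of parameters, here the ring $S$. Its hypothesis is analogous to the Kind–Kleinschmidt criterion for linear systems of parameters of face rings [KK]. Neither of these two results is used in the proof.
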